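\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Sharp asymptotics for Kobayashi lengths on punctured bordered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

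\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a nontrivial loop on a compact or bordered hyperbolic Riemann surface, and let $L(\alpha,s)$ be the largest Kobayashi length that $s$ punctures can force on its free homotopy class. Phung and Dolce showed that $\sqrt s/\log s\ll L(\alpha,s)\ll\sqrt s$. We prove that $L(\alpha,s)/\sqrt s$ has a positive limit for every $\alpha$, and we give a variational formula for it. For simple $\alpha$ the limit is $\kappa\sqrt{\EL(\alpha)}$, where $\EL$ is extremal length and $\kappa$ is a universal constant with $1.906<\kappa<1.922$. For arbitrary $\alpha$ it lies between $1.791\sqrt{\EL(\alpha)}$ and $\kappa\sqrt{\EL(\alpha)}$. We also describe the worst configurations for a simple class. Each has exactly $s+1$ shortest geodesics, which cut out $s$ isometric pairs of pants, and the punctures equidistribute with respect to the Jenkins--Strebel differential of $\alpha$.
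\end{abstract}
\tableofcontents

\section{Introduction}
This paper gives an asymptotic formula for the Kobayashi length of a homotopy class on a Riemann surface punctured at many points in the worst possible position. Previously the growth exponent was known, but the order of magnitude was not. We state the formula and outline its proof, and then describe the extremal configurations, from which we obtain a close estimate of the leading constant.

\subsection{Kobayashi lengths and extremal length}
Let $B_0$ be the complement, in a compact connected Riemann surface $B$, of finitely many (possibly zero) disjoint closed disks with piecewise-$C^1$ boundary. We suppose that $B_0$ is hyperbolic and normalize all Kobayashi metrics to have curvature $-1$. Fix a homotopically nontrivial loop $\alpha$ in $B_0$. We call $\alpha$ \emph{simple} if it is freely homotopic to a Jordan curve.

For finite $S\subset B_0$, write $\ell_S$ for Kobayashi length in $B_0\setminus S$. Let $\ell_S(\alpha)$ be the infimum of $\ell_S(\gamma)$ over the loops $\gamma$ that avoid $S$ and are freely homotopic to $\alpha$ in $B_0$. Phung \cite{Phung} introduced the quantity
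\[
L(\alpha,s)=\sup_{\#S\le s}\ell_S(\alpha)
\]
in his work on generalized integral points of abelian varieties over function fields, and asked for its asymptotic behavior. The known bounds are
\begin{equation}\label{eq:known}
\frac{C_1\sqrt s}{\log(s+2)}\le L(\alpha,s)\le C_2\sqrt{s+1},
\end{equation}
with $C_1,C_2>0$ depending on $B_0$ and $\alpha$. The first is due to Phung \cite[Theorem~C]{Phung}, and the second is the main theorem of Dolce \cite{Dolce}. Dolce points out that they give neither $L(\alpha,s)\asymp\sqrt s$ nor a leading constant.

Recall that the \emph{extremal length} of $\alpha$ in $B_0$ is $\EL(\alpha)=\sup_\sigma\ell_\sigma(\alpha)^2/\Area(\sigma)$. Here $\sigma$ ranges over the Borel conformal metrics of finite positive area, and $\ell_\sigma(\alpha)$ is the infimum of the $\sigma$-lengths of rectifiable loops in the class.

\begin{mainthm}\label{thm:A}
There are universal constants $\kappa_0\le\kappa$, with
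\[
\kappa_0>1.791,\qquad 1.906<\kappa<1.922,
\]
such that the following holds for all $B_0$ and $\alpha$ as above.
\begin{enumerate}[\rm(i)]
\item The limit $\lim_{s\to\infty}L(\alpha,s)/\sqrt s$ exists. It equals the quantity $\Lambda(\alpha)$ defined in \eqref{eq:Lambda}, and
\[
\kappa_0\sqrt{\EL(\alpha)}\le\Lambda(\alpha)\le\kappa\sqrt{\EL(\alpha)}.
\]
\item If $\alpha$ is simple, then
\[
L(\alpha,s)\sim\kappa\sqrt{\EL(\alpha)\,s}\qquad(s\to\infty).
\]
\end{enumerate}
\end{mainthm}

Thus the logarithm in \eqref{eq:known} can be removed, and the loop estimate used in Dolce's count of integral points has the optimal order. The leading constant is determined to within $1\%$ for simple classes and $8\%$ for all classes. Each puncture contributes area $2\pi$, so the length--area method suggests the constant $\sqrt{2\pi}=2.506\ldots$; the theorem shows that this is too large.

The proof of the limit is a homogenization argument. At large scales, a dense array of punctures produces a Finsler metric, as periodic Riemannian metrics do \cite{AcB}. We assign to each seminorm on $\CC$ a \emph{cost}, the least density of punctures needed to produce it. By patching planar arrays, we realize any Finsler metric of total cost one, multiplied by $\sqrt s$, with about $s$ punctures. Conversely, we encode $\ell_S(\alpha)$ by a Lipschitz function on the universal cover. The blow-up method of Fonseca--M\"uller \cite{FM} then extracts a Finsler metric of cost at most one from any sequence of configurations. For a simple class only one direction matters at each point, so the answer involves a single constant.

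\subsection{Extremal configurations}
Call $S$ \emph{extremal} for $(\alpha,s)$ if $\#S\le s$ and $\ell_S(\alpha)=L(\alpha,s)$. A \emph{shortest geodesic} is a closed geodesic of $B_0\setminus S$ of length $\ell_S(\alpha)$ that is freely homotopic to $\alpha$ in $B_0$.

\begin{mainthm}\label{thm:B}
Let $s\ge1$. Extremal sets exist, and each has exactly $s$ points and at least $s+1$ shortest geodesics. If $\alpha$ is simple, there are exactly $s+1$ shortest geodesics. They are simple and disjoint, and they cut out $s$ pairs of pants, each with one cusp and two boundary geodesics of length $L(\alpha,s)$.
\end{mainthm}

Counting shortest geodesics at a maximum is a familiar idea in the study of systoles \cite{Schmutz}. Here the count comes from the complex structure on the space of configurations. We use Bers' inequality for complex lengths \cite{Bers,McM} as a substitute for Wolpert's plurisubharmonicity of length functions \cite{Wolpert}, since it also applies to bordered surfaces.

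The bound $\kappa<1.922$ follows from Theorem~\ref{thm:B} by an energy estimate on one pair of pants. The lower bounds for $\kappa$ and $\kappa_0$ come from the McShane--Rivin norm \cite{MR} of the hexagonal lattice; see \cite{Mat} for a related numerical study of the square lattice.

The proof of Theorem~\ref{thm:A} also locates the punctures.

\begin{maincor}\label{cor:C}
Let $\alpha$ be simple, with Jenkins--Strebel differential $q$. If $\#S_n\to\infty$ and $\ell_{S_n}(\alpha)\sim L(\alpha,\#S_n)$, then the normalized counting measures of $S_n$ converge weakly to $|q|/\int_{B_0}|q|$.
\end{maincor}

We do not obtain a closed form for $\kappa$, and we do not decide whether the formula in Theorem~\ref{thm:A}(ii) extends to all nonsimple classes. It would do so if $\kappa_0=\kappa$.

In \S\ref{sec:2} we prove Corollary~\ref{cor:C} and all of Theorem~\ref{thm:A} except the bound $\kappa<1.922$. That bound and Theorem~\ref{thm:B} are proved in \S\ref{sec:3}.

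\section{Kobayashi length asymptotics}\label{sec:2}
Write $X=B_0$. Our statements are conformally invariant, and each end of $X$ is an annulus of finite modulus. After capping these annuli with round disks, we may assume that $\partial X$ is real-analytic in $B$. Removing slightly smaller disks gives a hyperbolic surface $X^+\supset\overline X$; if $X$ is compact, put $X^+=X$. Fix a smooth conformal length element $\rho$ on $B$.

\subsection{Localization of the Kobayashi metric}
We write $\lambda_\Omega$ and $d_\Omega$ for the Kobayashi metric and distance of $\Omega$, and identify $\lambda_\Omega$ with its density in a coordinate. A set is \emph{$\varepsilon$-dense} in an open set $U\subset\CC$ if it meets every disk $D(z,\varepsilon)\subset U$. The first two parts of the next lemma are standard.

\begin{lem}\label{lem:local}
\begin{enumerate}[\rm(a)]
\item Let $\Omega'$ be open in a hyperbolic surface $\Omega$, let $z\in\Omega'$, and put $d=d_\Omega(z,\Omega\setminus\Omega')$. Then $\tanh(d/2)\lambda_{\Omega'}(z)\le\lambda_\Omega(z)\le\lambda_{\Omega'}(z)$.
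\item There is an absolute constant $c_0>0$ such that $\lambda_\Omega(z)\ge c_0/\varepsilon$ whenever $z\in\Omega\subset\CC$ and $\CC\setminus\Omega$ meets both disks $D(z\pm2\varepsilon,\varepsilon)$.
\item Let $U$ be a bounded coordinate domain in a hyperbolic surface $Z$, or a bounded open subset of $Z=\CC$. Let $K\subset U$ be compact and let $\eta>0$. If $\varepsilon$ is small enough, every closed discrete $T\subset Z$ that is $\varepsilon$-dense in $U\setminus K$ satisfies
\[
\lambda_{Z\setminus T}\ge(1-\eta)\lambda_{U\setminus T}\quad\text{on }K\setminus T.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) A universal covering $D(0,1)\to\Omega$ with $0\mapsto z$ sends $D(0,\tanh(d/2))$ into $\Omega'$. Both inequalities follow from the Schwarz--Pick lemma.

(b) Choose omitted points $a,a'$ in the two disks. Then $2\varepsilon\le|a-a'|\le6\varepsilon$ and $|z-a|\le\frac32|a-a'|$. Compare $\Omega$ with $\CC\setminus\{a,a'\}$, and use that $\lambda_{\CC\setminus\{0,1\}}$ has a positive lower bound on $\{|w|\le3/2\}$.

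(c) Put $4b=\dist(K,\CC\setminus U)$ and $K'=\{b\le\dist(\cdot,K)\le2b\}$, and suppose $3\varepsilon<b$. We claim that $\lambda_{Z\setminus T}\ge c_1/\varepsilon$ on $K'\setminus T$, with $c_1>0$ independent of $T$ and $\varepsilon$. For $Z=\CC$ this is (b). Otherwise apply (b) to $U\setminus T$ and then (a), noting that distances in $Z\setminus T$ from $K'$ to $Z\setminus U$ are at least $d_Z(K',Z\setminus U)>0$.

Every path in $Z\setminus T$ from $K$ to $Z\setminus U$ crosses $K'$, so it has length at least $bc_1/\varepsilon$. Another application of (a) finishes the proof.
\end{proof}

\begin{lem}\label{lem:area}
For compact $K\subset X$ and finite $S\subset X$, we have $\int_K\lambda_{X\setminus S}^2\le C_K(\#S+1)$, with $C_K$ independent of $S$.
\end{lem}
\begin{proof}
For compact $X$ this follows from Gauss--Bonnet. Otherwise fix a set $E$ of three points in $B\setminus\overline X$. In $B\setminus E$, the set $K$ has positive distance from the complement of $X$, and removing $S$ only increases distances. By Lemma~\ref{lem:local}(a), $\lambda_{X\setminus S}$ is at most a fixed multiple of $\lambda_{B\setminus(E\cup S)}$ on $K$. The latter metric has area $2\pi(2g(B)+1+\#S)$.
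\end{proof}

\subsection{The cost of a seminorm}
Seminorms on $\CC=\RR^2$ are real seminorms, and $\|N\|=\max_{|v|=1}N(v)$. A \emph{net} is a closed discrete set $P\subset\CC$ that is $\varepsilon$-dense in $\CC$ for some $\varepsilon$. Its density is
\[
\dens P=\limsup_{R\to\infty}\ \sup_{z\in\CC}\frac{\#(P\cap D(z,R))}{\pi R^2}.
\]
If $U$ is bounded with boundary of measure zero, integrating over the centers $z$ gives
\begin{equation}\label{eq:count}
\#(t^{-1}P\cap U)\le\bigl(|U|\dens P+o(1)\bigr)t^2\qquad(t\to\infty),
\end{equation}
where $|U|$ is the Euclidean area.

\begin{defn}
A net $P$ \emph{dominates} a seminorm $N$ if there is a constant $C$ such that
\[
d_{\CC\setminus P}(z,w)\ge N(z-w)-C\qquad(z,w\in\CC\setminus P).
\]
The \emph{cost} $c(N)$ is the infimum of the densities of the nets dominating $N$. The constants of Theorem~\ref{thm:A} are
\[
\kappa=c\bigl(|\re(\cdot)|\bigr)^{-1/2},\qquad\kappa_0=c\bigl(|\cdot|\bigr)^{-1/2}.
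\]
\end{defn}

The cost is monotone in $N$, so $\kappa_0\le\kappa$. We shall see in \S\ref{sec:lower} that $\kappa<\infty$. Applying similarities to nets, and taking unions of nets, gives
\begin{equation}\label{eq:cost}
c\bigl(N(a\,\cdot)\bigr)=|a|^2c(N)\quad(a\in\CC^*),\qquad c\bigl(\max(N,N')\bigr)\le c(N)+c(N').
\end{equation}
A supporting functional at a unit vector maximizing $N$ is a linear form $\xi$ with $|\xi|\le N$ and $\|\xi\|=\|N\|$. Hence
\begin{equation}\label{eq:sandwich}
\kappa^{-2}\|N\|^2\le c(N)\le\kappa_0^{-2}\|N\|^2,
\end{equation}
with equality on the left when $N$ is the absolute value of a linear form.

\begin{lem}\label{lem:hex}
We have $\kappa>1.906$ and $\kappa_0>1.791$.
\end{lem}
\begin{proof}
Let $\zeta=e^{i\pi/3}$ and $P=\ZZ+\ZZ\zeta$, so that $\dens P=2/\sqrt3$. Identify $P$ with the first homology of the punctured torus $(\CC\setminus P)/P$. McShane and Rivin \cite[\S\S4--5]{MR} show that the least length of a multicurve in a homology class extends to a norm $N$ on $\CC$. They also show that for a primitive class it is the length of the simple closed geodesic in that class.

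The net $P$ dominates $N$. Indeed, consider a path from $z$ to $w$ in $\CC\setminus P$. If it stays in one of the disks $D(p,1/4)$, $p\in P$, then $N(z-w)$ is bounded. Otherwise, discard an initial and a final portion so that its endpoints lie outside these disks, moving each endpoint by at most $1/2$. Join the endpoints to a fixed orbit $z_0+P$ by paths of bounded hyperbolic and Euclidean length. The result projects to a loop whose homology class is $w-z+O(1)$, so its length is at least $N(w-z)-O(1)$.

For primitive $a\in P$ put $\tau(a)=2\cosh(N(a)/2)$. For each basis $a,b$ of $P$, Fricke's trace identities read
\[
\tau(a+b)+\tau(a-b)=\tau(a)\tau(b),\qquad
\tau(a)^2+\tau(b)^2+\tau(a-b)^2=\tau(a)\tau(b)\tau(a-b).
\]
By symmetry, the second gives $\tau(1)=\tau(\zeta)=\tau(1-\zeta)=3$. The first then gives $\tau(1+\zeta)=6$, $\tau(2+\zeta)=15$ and $\tau(3+2\zeta)=87$. Since $|3+2\zeta|^2=19$, \eqref{eq:sandwich} yields
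\[
\kappa\ge\frac{2\operatorname{arccosh}(87/2)}{(38/\sqrt3)^{1/2}}=1.9068\ldots.
\]

Let $\varphi=(1+\sqrt5)/2$. The same recurrence gives $\tau(n+\zeta)\sim3\varphi^{2n+1}/\sqrt5$. So the convex function $t\mapsto N(1+t\zeta)$ has value $4\log\varphi$ and right derivative $2\log\varphi+\log(9/5)$ at $0$. For $0\le\arg(x+iy)\le\pi/6$ it follows that
\[
N(x+iy)\ge(4\log\varphi)\,x+\tfrac2{\sqrt3}\log(9/5)\,y
\ge(4\log\varphi)\bigl(x+y\tan\tfrac\pi{12}\bigr)\ge(4\log\varphi)|x+iy|.
\]
By symmetry $N\ge(4\log\varphi)|\cdot|$ everywhere. Thus $\kappa_0\ge(4\log\varphi)(\sqrt3/2)^{1/2}=1.7912\ldots$.
\end{proof}

In particular, $c$ is finite. If $N'\le N+e|\cdot|$ and $\delta>0$, then $N'\le\max\bigl((1+\delta)N,(1+\delta^{-1})e|\cdot|\bigr)$. By \eqref{eq:cost},
\begin{equation}\label{eq:cont}
c(N')\le(1+\delta)^2c(N)+C_\delta e^2.
\end{equation}
Hence $c$ is continuous.

A \emph{Finsler pseudo-metric} will mean a continuous function $F$ on $T\overline X$ whose restriction $F_z$ to each tangent plane is a real seminorm. Let $\ell_F(\alpha)$ be the infimum of the $F$-lengths of the loops in $X$ freely homotopic to $\alpha$. By \eqref{eq:cost}, the measure $c(F_z)\,dx\,dy$ does not depend on the holomorphic coordinate. Define
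\begin{equation}\label{eq:Lambda}
\mathcal C(F)=\int_Xc(F_z)\,dx\,dy,\qquad
\Lambda(\alpha)=\sup\{\ell_F(\alpha):\mathcal C(F)\le1\}.
\end{equation}

\subsection{The lower bound}\label{sec:lower}
\begin{prop}\label{prop:lower}
We have $\liminf_{s\to\infty}L(\alpha,s)/\sqrt s\ge\Lambda(\alpha)$.
\end{prop}
\begin{proof}
By \eqref{eq:cont}, it suffices to bound the lower limit by $\ell_F(\alpha)$ when $F$ is positive on nonzero vectors and $\mathcal C(F)<1$.

\step{Step 1: Placing the punctures.}
Cover $\overline X$ by finitely many holomorphic charts of $X^+$ in which $X$ is a disk or a half-disk. Triangulate $\overline X$ finely, with each triangle $\Delta_i$ in one of the charts. Since $F$ and $c$ are continuous, we can choose norms $N_i$ and smoothly bounded open sets $\Delta_i\subset V_i\Subset U_i$ in these charts with
\[
F\le N_i\ \text{ on }U_i\cap\overline X,\qquad\sum_ic(N_i)|U_i|<1.
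\]
Choose nets $P_i$ dominating $N_i$ with $\sum_i|U_i|\dens P_i<1$. Put
\[
t=\sqrt s,\qquad T=\bigcup_i(t^{-1}P_i\cap U_i),\qquad S=T\cap X.
\]
By \eqref{eq:count}, $\#S\le s$ for large $s$. Fix $\eta>0$. For large $s$, Lemma~\ref{lem:local}(c) gives
\begin{equation}\label{eq:patch}
\lambda_{X\setminus S}\ge\lambda_{X^+\setminus T}\ge(1-\eta)\lambda_{U_i\setminus T}\ge(1-\eta)\lambda_{\CC\setminus t^{-1}P_i}
\quad\text{on }(V_i\cap X)\setminus S.
\end{equation}

\step{Step 2: Estimating an arbitrary loop.}
Fix a small $r>0$, independent of $s$, such that every closed $\rho$-ball of radius $r$ centered in $\Delta_i$ lies in a Euclidean disk inside $V_i$. Let $\gamma$ be a loop in $X\setminus S$ in the class $\alpha$. Cut it into arcs, ending each arc when it first reaches $\rho$-distance $r$ from its initial point. The last arc may end earlier.

By \eqref{eq:patch} and domination, an arc from $z\in\Delta_i$ to $z'$ has Kobayashi length at least
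\[
(1-\eta)\,d_{\CC\setminus P_i}(tz,tz')\ge(1-\eta)\bigl(tN_i(z'-z)-C\bigr).
\]
For every arc but the last, $N_i(z'-z)\ge r'$. Here $C$ and $r'>0$ are independent of $s$ and $\gamma$.

The segment $[z,z']$ lies in $X$, is homotopic there to the arc, and has $F$-length at most $N_i(z'-z)$. These segments form a loop in the class $\alpha$. Summing over the arcs gives
\[
\ell_S(\gamma)\ge(1-\eta)(t-C/r')\,\ell_F(\alpha)-C.
\]
Take the infimum over $\gamma$, divide by $t$, and let $s\to\infty$ and then $\eta\to0$.
\end{proof}

It follows that $\kappa<\infty$. Otherwise every multiple of $|d\arg z|$ on a round annulus would have total cost zero, and Proposition~\ref{prop:lower} would contradict the upper bound in \eqref{eq:known}.

\subsection{The upper bound}
Let $\widetilde X\to X$ be the universal cover, let $g$ be a deck transformation representing $\alpha$, and let $Y=\widetilde X/\langle g\rangle$ be the associated annulus. For finite $S\subset X$, let $\widetilde S\subset\widetilde X$ be its preimage and let $\tilde d$ be the Kobayashi distance of $\widetilde X\setminus\widetilde S$.

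\begin{lem}\label{lem:potential}
There is a function $u\in W^{1,2}_{\rm loc}(\widetilde X)$ that is $1$-Lipschitz for $\tilde d$ and satisfies $u\circ g=u+\ell_S(\alpha)$.
\end{lem}
\begin{proof}
Put $\ell=\ell_S(\alpha)$. A generic loop in $Y$ of winding number $k$ splits at its double points into simple loops. These have winding number $0$ or $\pm1$, so at least $|k|$ of them project to the class $\alpha^{\pm1}$. Thus $\tilde d(z,g^kz)\ge|k|\ell$ for all $z$ and $k$.

For a fixed $z_0\notin\widetilde S$, the function
\[
u(z)=\inf_{k\in\ZZ}\bigl(\tilde d(z,g^kz_0)+k\ell\bigr)
\]
is therefore bounded below by $-\tilde d(z,z_0)$. It is $1$-Lipschitz and satisfies $u\circ g=u+\ell$. In a coordinate centered at a puncture, $u=O(\log\log(1/|z|))$ and $du$ is square-integrable. As $u$ is absolutely continuous on almost every line, it belongs to $W^{1,2}_{\rm loc}(\widetilde X)$.
\end{proof}

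The next lemma turns a finite configuration carrying almost linear Lipschitz functions into a net. Put $Q=(0,1)^2$ and $Q_h=[h,1-h]^2$.

\begin{lem}\label{lem:cell}
Let $\xi_1,\dots,\xi_k$ be real linear forms on $\CC$. Let $t_n\to\infty$, and let $T_n\subset Q$ be finite sets with $\limsup\#T_n/t_n^2\le m$. Suppose that there are locally Lipschitz functions $u_{n,j}$ on $Q\setminus T_n$, bounded in $W^{1,2}(Q)$, such that
\[
\|du_{n,j}\|\le t_n^{-1}\lambda_{Q\setminus T_n}\ \text{ a.e.},\qquad u_{n,j}\to\xi_j\ \text{ in }L^2(Q).
\]
Then $c(N)\le m$ for $N=\max_j|\xi_j|$.
\end{lem}
\begin{proof}
Truncating at large constants preserves the hypotheses, so we may assume that the $u_{n,j}$ are bounded. Fix $b,\eta\in(0,1/10)$.

\step{Step 1: A good boundary.}
By Fubini's theorem and Chebyshev's inequality, we can choose $h_n\in(2b,3b)$ so that $\partial Q_{h_n}$ avoids $T_n$, and so that the restrictions of $u_{n,j}-\xi_j$ to it are bounded in $W^{1,2}$ and tend to $0$ in $L^2$. The one-dimensional inequality $\|f\|_\infty^2\le C\|f\|_{L^2}\|f\|_{W^{1,2}}$ gives
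\[
\delta_n:=\max_j\sup_{\partial Q_{h_n}}|u_{n,j}-\xi_j|\longrightarrow0.
\]

\step{Step 2: A periodic net.}
Put $A=(\|N\|+1)/c_0$ and $k_n=\lceil At_n\rceil$. Let $P_n$ consist of $T_n+\ZZ^2$ together with the points of $k_n^{-1}\ZZ^2$ outside $Q_{4b}+\ZZ^2$. Then
\[
\dens P_n\le(m+16bA^2+o(1))\,t_n^2.
\]
For large $n$, parts (b) and (c) of Lemma~\ref{lem:local} give
\begin{equation}\label{eq:frame}
\begin{aligned}
\lambda_{\CC\setminus P_n}&\ge t_n(\|N\|+1)&&\text{outside }Q_{3b}+\ZZ^2,\\
\lambda_{\CC\setminus P_n}&\ge(1-\eta)\lambda_{Q\setminus T_n}&&\text{on }Q_b.
\end{aligned}
\end{equation}

\step{Step 3: Domination.}
Let $\beta_n\ge0$ be a $(\delta_n/b)$-Lipschitz function equal to $\delta_n$ on $Q_{2b}$ and to $0$ outside $Q_b$. Define
\[
f_{n,j}=\begin{cases}
u_{n,j}-\xi_j&\text{on }Q_{h_n},\\
\max\bigl(-\beta_n,\min(u_{n,j}-\xi_j,\beta_n)\bigr)&\text{on }Q\setminus Q_{h_n}.
\end{cases}
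\]
The formulas agree on $\partial Q_{h_n}$, and $f_{n,j}$ vanishes outside $Q_b$. So it extends to a bounded, periodic, locally Lipschitz function on $\CC\setminus P_n$.

Put $v=\xi_j+f_{n,j}$. At almost every point of $Q$, either $dv=du_{n,j}$ and the point lies in $Q_b$, or $dv=\xi_j\pm d\beta_n$ and the point lies outside $Q_{3b}$. For large $n$, \eqref{eq:frame} gives $(1-\eta)t_n\|dv\|\le\lambda_{\CC\setminus P_n}$ in both cases, and hence almost everywhere by periodicity.

Since $v-\xi_j$ is bounded and $j$ is arbitrary, $P_n$ dominates $(1-\eta)t_nN$. Therefore $(1-\eta)^2c(N)\le m+16bA^2$. Let $b,\eta\to0$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\#S_n\le s_n\to\infty$. Suppose that $\ell_{S_n}(\alpha)/\sqrt{s_n}\to\ell$ and that $s_n^{-1}\sum_{p\in S_n}\delta_p$ converges vaguely on $X$ to a measure $\mu$, with absolutely continuous part $m\,dx\,dy$. Then there is $u\in W^{1,2}_{\rm loc}(\widetilde X)$ with $u\circ g=u+\ell$ such that
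\begin{equation}\label{eq:density}
c\bigl(\max_j|du_{z_j}|\bigr)\le m(z)
\end{equation}
for almost every $z\in X$ and every finite family of lifts $z_j$ of $z$. In particular, $\|du\|^2\le\kappa^2m$ almost everywhere.
\end{lem}
\begin{proof}
Divide the functions of Lemma~\ref{lem:potential} by $\sqrt{s_n}$, and normalize them to have mean zero on a fixed disk. The resulting functions $u_n$ are bounded in $W^{1,2}_{\rm loc}$, by Lemma~\ref{lem:area} and Poincar\'e's inequality. Along a subsequence they converge to some $u$, weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Then $u\circ g=u+\ell$. We may also assume that the measures $s_n^{-1}\lambda^2_{X\setminus S_n}\,dx\,dy$ converge vaguely to a Radon measure $\nu$.

Work in a coordinate disk, and let $u^j$, $u_n^j$ denote the countably many branches of $u$, $u_n$ over it. We apply Lebesgue differentiation and the $L^2$-differentiability of Sobolev functions \cite[\S6.1]{EG}. For almost every $z$, with $\xi_j=du^j_z$, they give as $r\to0$
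\[
r^{-2}\mu(z+r\overline Q)\to m(z),\qquad\nu(z+r\overline Q)=O(r^2),\qquad
\frac{u^j(z+r\,\cdot)-u^j(z)}r\to\xi_j\ \text{ in }L^2(Q).
\]

Fix such a point, finitely many branches, and a sequence $r_i\to0$. For indices $n_i$ put
\[
t_i=r_i\sqrt{s_{n_i}},\qquad T_i=Q\cap r_i^{-1}(S_{n_i}-z),\qquad
u_{i,j}=\frac{u^j_{n_i}(z+r_i\,\cdot)-u^j(z)}{r_i}.
\]
If $n_i$ grows fast enough, then $t_i\to\infty$, $\limsup\#T_i/t_i^2\le m(z)$, and the $u_{i,j}$ are bounded in $W^{1,2}(Q)$ and tend to $\xi_j$ in $L^2(Q)$. The Schwarz--Pick lemma gives $\|du_{i,j}\|\le t_i^{-1}\lambda_{Q\setminus T_i}$. Now Lemma~\ref{lem:cell} yields \eqref{eq:density}, and \eqref{eq:sandwich} gives the last assertion.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\limsup_{s\to\infty}L(\alpha,s)/\sqrt s\le\Lambda(\alpha)$.
\end{prop}
\begin{proof}
Let $\ell$ be the upper limit, which is finite by \eqref{eq:known}. Choose configurations realizing it and apply Lemma~\ref{lem:limit} to a subsequence. Note that $\int_Xm\le1$. We shall build Finsler pseudo-metrics from $u$.

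\step{Step 1: Smoothing.}
Extend $Y\to X$ to a covering $\overline Y\to\overline X$. The form $du$ descends to a closed form on $Y$ with period $\ell$. Since $\|du\|^2\le\kappa^2m$, it is square-integrable on compact subsets of $\overline Y$.

Write $du=\theta+df$, where $\theta$ is smooth and closed on $\overline Y$. The boundary is smooth, so $f$ is locally in $W^{1,2}$ up to the boundary and can be approximated there by smooth functions. This gives smooth closed forms $\theta_k$ on $\overline Y$, of period $\ell$, that converge to $du$ in $L^2$ on compact subsets of $\overline Y$.

\step{Step 2: Reduction to finitely many sheets.}
Fix $\varepsilon>0$. We claim that the loops in $Y$ of winding number one and $\rho$-length at most $\ell/\varepsilon$ lie in a compact set $K\subset\overline Y$.

A point on such a loop lifts to a point $x$ with $d_\rho(x,gx)\le\ell/\varepsilon$. Write $x=hx_0$, where $h$ is a deck transformation and $x_0$ lies in a compact fundamental set for $\overline X$. By proper discontinuity, $h^{-1}gh$ belongs to a fixed finite set. So $h$ lies in finitely many right cosets of the centralizer of $g$. This centralizer is infinite cyclic and contains $\langle g\rangle$ with finite index, which proves the claim.

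\step{Step 3: The pseudo-metrics.}
Choose a continuous compactly supported $\chi\colon\overline Y\to[0,1]$ equal to $1$ on $K$, and put
\[
(F_k)_z=\varepsilon\rho_z+\max_{y\mapsto z}\chi(y)\,|(\theta_k)_y|.
\]
This is a Finsler pseudo-metric. A loop in the class $\alpha$ either has $\rho$-length greater than $\ell/\varepsilon$, or lifts to a loop in $K$ on which $\theta_k$ has integral $\ell$. Hence $\ell_{F_k}(\alpha)\ge\ell$.

Apply \eqref{eq:cont} with $N'=(F_k)_z$ and $N=\max_{y\mapsto z}\chi(y)|du_y|$. Integrating and using \eqref{eq:density}, we get
\[
\limsup_k\mathcal C(F_k)\le(1+\delta)^2+C_\delta\,\varepsilon^2\Area_\rho(X).
\]
By homogeneity, $\ell^2$ is at most $\Lambda(\alpha)^2$ times the right-hand side. Let $\varepsilon\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Reduction to extremal length}
\paragraph{Proof of Theorem~\ref{thm:A}(i).}
The limit equals $\Lambda(\alpha)$ by Propositions~\ref{prop:lower} and~\ref{prop:upper}. Every $F$ is bounded by the conformal metric $\|F_z\|\,|dz|$, whose area is at most $\kappa^2\mathcal C(F)$ by \eqref{eq:sandwich}. Thus $\Lambda(\alpha)\le\kappa\sqrt{\EL(\alpha)}$.

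In the other direction, a continuous conformal metric $\sigma$ on $\overline X$ has $\mathcal C(\sigma)=\kappa_0^{-2}\Area(\sigma)$. So it suffices to check that such metrics compute $\EL(\alpha)$.

Let $\sigma$ be a Borel metric of finite area with $\ell_\sigma(\alpha)\ge1$. Let $\iota\colon\overline X\to X$ be an embedding $C^1$-close to the identity. The least conformal metric above $\iota^*\sigma$ gives length at least $1$ to every rectifiable loop of $\overline X$ in the class $\alpha$, and its area is at most $(1+o(1))\Area(\sigma)$. By the Vitali--Carath\'eodory theorem, it lies below a positive lower semicontinuous metric $\sigma'$ of almost the same area.

Write $\sigma'$ as the increasing limit of positive continuous metrics $\sigma_k$. If the numbers $\ell_{\sigma_k}(\alpha)$ are bounded, almost minimizing loops for $\sigma_k$ subconverge to a rectifiable loop $\gamma$ in the class. Lower semicontinuity of length gives $\ell_{\sigma_j}(\gamma)\le\lim_k\ell_{\sigma_k}(\alpha)$ for each $j$. By monotone convergence, $\lim_k\ell_{\sigma_k}(\alpha)\ge1$, and this also holds in the unbounded case. Hence $\Lambda(\alpha)\ge\kappa_0\sqrt{\EL(\alpha)}$.\qed

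\paragraph{Proof of Theorem~\ref{thm:A}(ii).}
We use the theorem of Jenkins and Strebel \cite{Jenkins}, \cite[\S21]{Strebel}, applied on the double when $X$ has boundary. It provides a holomorphic quadratic differential $q$ on $X$, continuous on $\overline X$, with the following property. The complement of a finite graph in $X$ is a cylinder $(\RR/a\ZZ)\times(0,h)$, with core $\alpha$, on which $q=dz^2$.

The horizontal circles are transverse to the vertical measured foliation. They therefore minimize its transverse measure $F=|\re\sqrt q|$ in their homotopy class \cite[Expos\'e~5]{FLP}. Thus $\ell_F(\alpha)=a$, and the length--area argument on the cylinder gives $\EL(\alpha)=a/h$. By the equality case of \eqref{eq:sandwich}, $\mathcal C(F)=ah/\kappa^2$. Consequently $\Lambda(\alpha)\ge\kappa\sqrt{a/h}$, which matches the upper bound in (i).\qed

\paragraph{Proof of Corollary~\ref{cor:C}.}
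Let $\mu$ be a vague limit of a subsequence of the normalized counting measures, so that $\mu(X)\le1$. Apply Lemma~\ref{lem:limit} with $s_n=\#S_n$ and $\ell=\kappa\sqrt{a/h}$. The cylinder lifts to $Y$, and $du$ has integral $\ell$ on almost every horizontal circle. Integrating over the cylinder, we obtain
\[
\kappa\sqrt{ah}=\ell h\le\int\|du\|\le\kappa\int\sqrt m\le\kappa\sqrt{ah}\,\Bigl(\int m\Bigr)^{1/2}\le\kappa\sqrt{ah}.
\]
Equality forces $m=1/(ah)$ almost everywhere, which leaves no mass for a singular part. Thus every vague limit is the probability measure $|q|/(ah)$, and the sequence converges weakly to it.\qed

\section{Bounding the universal constant}\label{sec:3}
\subsection{Structure of extremal configurations}
A loop of $X\setminus S$ in the class $\alpha$ is neither trivial nor homotopic into a cusp, so it is homotopic in $X\setminus S$ to a unique closed geodesic. This surface has finite topological type, and hence only finitely many closed geodesics below any given length. In particular, shortest geodesics exist and are finite in number.

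Let $S=\{p_1,\dots,p_s\}$ with $s\ge1$. Choose disjoint coordinate disks centered at the $p_i$, and a smooth compactly supported cutoff $\chi$ in the disk with $\chi(0)=1$. For small $t\in\CC^s$, define a diffeomorphism $f_t$ of $X$ by $z\mapsto z+t_i\chi(z)$ in the $i$th disk and by the identity elsewhere. Its Beltrami coefficient is holomorphic in $t$.

For a closed geodesic $\gamma$ of $X\setminus S$, let $\ell_\gamma(t)$ be the length of the geodesic homotopic to $f_t(\gamma)$ in $X\setminus f_t(S)$. The following is a form of Bers' inequality \cite{Bers,McM}. We include a proof because we need strictness.

\begin{lem}\label{lem:bers}
There is a holomorphic function $\mathcal L_\gamma$ near $0\in\CC^s$, with $\mathcal L_\gamma(0)=\ell_\gamma(0)$, such that
\[
\frac1{\ell_\gamma(t)}+\frac1{\ell_\gamma(0)}<2\re\frac1{\mathcal L_\gamma(t)}\qquad\text{for all small }t\ne0.
\]
\end{lem}
\begin{proof}
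Put $\ell=\ell_\gamma(0)$ and write $X\setminus S=\HH/\Gamma$, with $\gamma$ represented by $z\mapsto e^\ell z$. Lift the Beltrami coefficient of $f_t$ to $\HH$ and extend it by zero to the lower half-plane $\HH^-$. Let $w_t$ be the solution of the Beltrami equation fixing $0,1,\infty$. It depends holomorphically on $t$ \cite{AhB} and conjugates $\Gamma$ to a group of M\"obius transformations. Hence $w_t(e^\ell z)=e^{\mathcal L}w_t(z)$, where $\mathcal L=\mathcal L_\gamma(t)$ is holomorphic and equals $\ell$ at $t=0$.

The flat torus $\CC/(2\pi i\ZZ+\mathcal L\ZZ)$ has area $2\pi\re\mathcal L$. The domains $w_t(\HH)$ and $w_t(\HH^-)$ project to disjoint annuli in it, of moduli $\pi/\ell_\gamma(t)$ and $\pi/\ell$, whose cores have period $\mathcal L$. By the length--area inequality, each modulus is at most the flat area of the annulus divided by $|\mathcal L|^2$. Adding these bounds gives the non-strict inequality.

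Suppose that equality holds. The equality case of the length--area inequality says that $w_t$ is affine on $\HH^-$ in logarithmic coordinates. So $w_t(z)=Cz^{\mathcal L/\ell}$ there. Its Schwarzian derivative
\[
\frac{1-(\mathcal L/\ell)^2}{2}\,\frac{dz^2}{z^2}
\]
is $\Gamma$-invariant. But $\Gamma$ contains a parabolic element, which cannot preserve $\{0,\infty\}$. Hence $\mathcal L=\ell$, and $w_t$ is the identity on $\HH^-\cup\RR$.

It follows that $w_t$ commutes with $\Gamma$ and descends to a quasiconformal self-map $h$ of $X\setminus S$. This map extends to $\overline X$, fixes $S\cup\partial X$ pointwise, and is homotopic to the identity. It has the same Beltrami coefficient as $f_t$. So $f_t\circ h^{-1}$ is a conformal automorphism of $X$, homotopic to the identity and equal to it on $\partial X$. Such an automorphism is the identity, both in the bordered case and in the compact hyperbolic case. Therefore $f_t(p_i)=p_i$ for all $i$, that is, $t=0$.
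\end{proof}

\paragraph{Proof of Theorem~\ref{thm:B}.}
Write $L=L(\alpha,s)$.

\step{Step 1: Existence.}
Take a maximizing sequence $S_n$. After passing to a subsequence, its points converge in $\overline X$. Let $S$ be the set of limits that lie in $X$.

Let $\gamma\subset X\setminus S$ be a loop in the class $\alpha$. Its hyperbolic $R$-neighborhood is relatively compact in $X\setminus S$, so it avoids $S_n$ for large $n$. Lemma~\ref{lem:local}(a) then gives $\ell_{S_n}(\alpha)\le\coth(R/2)\,\ell_S(\gamma)$. Letting $n\to\infty$ and $R\to\infty$ shows that $S$ is extremal.

Adding a puncture strictly increases the metric everywhere. Since shortest geodesics exist, it strictly increases $\ell_S(\alpha)$. So every extremal set has exactly $s$ points.

\step{Step 2: At least $s+1$ shortest geodesics.}
Let $S$ be extremal, with shortest geodesics $\gamma_1,\dots,\gamma_k$, and suppose that $k\le s$. The analytic germ
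\[
\{\mathcal L_{\gamma_1}=\dots=\mathcal L_{\gamma_k}\}\subset(\CC^s,0)
\]
has dimension at least $s-k+1\ge1$. It therefore contains a nonconstant holomorphic disk through $0$. On this disk $\re(1/\mathcal L_{\gamma_1})$ is harmonic, with value $1/L$ at the center. So it is at most $1/L$ at some arbitrarily small $t\ne0$. At these points Lemma~\ref{lem:bers} gives $\ell_{\gamma_j}(t)>L$ for every $j$.

All the other closed geodesics of $X\setminus S$ in the class $\alpha$ have length at least $L+\delta$, for some $\delta>0$. A $K$-quasiconformal map changes moduli of annular covers, and hence geodesic lengths, by a factor of at most $K$. For small $t$ these other lengths thus remain above $L+\delta/2$. Since $f_t$ is isotopic to the identity in $X$, we conclude that $\ell_{f_t(S)}(\alpha)>L$, a contradiction.

\step{Step 3: Simple classes.}
Suppose that $\alpha$ is simple, hence primitive. We use the classical exchange argument; compare \cite{FHS}. The function of Lemma~\ref{lem:potential} increases at unit speed along the $g$-invariant lift of $\gamma_j$. So this lift and all its translates are minimizing lines for $\tilde d$. Two distinct minimizing lines meet at most once, and then transversally, since otherwise exchanging segments would give a minimizing path with a corner.

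Two lifts with the same stabilizer that meet must meet infinitely often, so they coincide. Two lifts with different stabilizers have the same ideal endpoints as two distinct lifts of the simple closed geodesic of $X$ in the class $\alpha$. These two pairs of endpoints are disjoint and unlinked, so the lifts cannot cross exactly once. Hence distinct lifts are disjoint, and the $\gamma_j$ are simple and pairwise disjoint.

The $\gamma_j$ are mutually homotopic in $X$, so they cut out $k-1$ annuli. Each annulus contains a puncture, because distinct closed geodesics of $X\setminus S$ are not homotopic there. Thus $k-1\le s$. By Step~2, $k=s+1$ and each annulus contains exactly one puncture.\qed

\subsection{An energy estimate on a pair of pants}
\paragraph{Proof that $\kappa<1.922$.}
Let $X$ be the flat annulus $(\RR/\ZZ)\times(0,1)$ and let $\alpha$ be its core, so that $\EL(\alpha)=1$. Put $L=L(\alpha,s)$. We have shown that $L^2/s\to\kappa^2$. By Theorem~\ref{thm:B}, the complement of an extremal set $S$ is a chain of $s$ isometric pairs of pants, with a funnel at each end.

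Suppose that $v\colon X\to\RR/L\ZZ$ is continuous, locally Lipschitz off $S$, and of degree $\pm1$ on $\alpha$. The Cauchy--Schwarz inequality on horizontal circles gives
\begin{equation}\label{eq:energy}
L^2\le\int_X\|dv\|^2.
\end{equation}
The right side is conformally invariant. We construct $v$ on each piece of the chain.

\step{Step 1: Coordinates.}
Use the conformal coordinates $w=e^x(\sin\phi+i\cos\phi)$ on $\HH$. A funnel is the strip $0<\phi<\pi/2$ modulo $x\mapsto x+L$. There we take $v=x$, which has energy $\pi L/2$.

A pair of pants with boundary lengths $L,L,0$ has two commuting reflections. One fixes the three seams, and the other exchanges the two boundary geodesics. They divide it into four congruent quadrilaterals.

Place one quadrilateral with its boundary arc at $\phi=0$, $0\le x\le L/2$, and its cusp at $w=1$. Its seams lie on $x=0$ and $x=L/2$. Its fourth side leaves the cusp and meets $|w|=e^{L/2}$ orthogonally, so it lies on the semicircle with endpoints $1$ and $e^L$. The quadrilateral is therefore
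\[
R_L=\Bigl\{0<x<\tfrac L2,\ \ 0<\phi<\tfrac\pi2,\ \ \sin\phi<\frac{e^x+e^{L-x}}{1+e^L}\Bigr\}.
\]

\step{Step 2: The test function.}
On $R_L$ put
\[
v=x-\min(1,L/2-x)\,\psi,\qquad\psi=(2e^{-x}-3e^{-2x}+e^{-3x})\sin\phi,
\]
and let $E_L$ be its energy. This function equals $x$ on $\phi=0$, and equals $0$ and $L/2$ on the two seams. Extend it evenly across the fourth side and oddly across the seams. We obtain a map from the pair of pants to $\RR/L\ZZ$ that tends to $0$ at the cusp and is an isometry on each boundary geodesic.

Composing with isometries of $\RR/L\ZZ$, we match the maps on successive pieces of the chain. Then \eqref{eq:energy} gives
\[
L^2\le4sE_L+\pi L.
\]
The gradients are uniformly bounded on $R_L$, and $R_L$ lies in the region $\{x>0,\ \sin\phi<2e^{-x}\}$, which has finite area. By dominated convergence, $\kappa^2\le4E$, where
\[
E=\lim_{L\to\infty}E_L=\int_R\bigl((1-\psi_x)^2+\psi_\phi^2\bigr)\,dx\,d\phi,\qquad
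R=\{0<\phi<\tfrac\pi2,\ 0<x<-\log\sin\phi\}.
\]

\step{Step 3: Evaluation.}
Put $I_n=\int_0^{\pi/2}\sin^n\phi\,d\phi$. The area of $R$ is $\frac\pi2\log2$, and
\[
\int_R\psi_x=2I_2-3I_3+I_4=\frac{11\pi}{16}-2.
\]
For $\psi_j=e^{-jx}\sin\phi$, integrating first in $x$ gives
\[
M_{jk}:=\int_R\nabla\psi_j\cdot\nabla\psi_k=\frac{I_0-I_{j+k}+(jk-1)(I_2-I_{j+k+2})}{j+k}.
\]
By Wallis' formulas,
\[
M_{11}=M_{13}=\frac\pi8,\quad M_{12}=\frac\pi4-\frac25,\quad M_{22}=\frac{19\pi}{128},\quad
M_{23}=\frac{7\pi}{20}-\frac{296}{525},\quad M_{33}=\frac{5\pi}{24}.
\]
Since $\psi=2\psi_1-3\psi_2+\psi_3$, we get $\int_R|\nabla\psi|^2=\frac{1432}{175}-\frac{4907\pi}{1920}$. Altogether,
\[
\kappa^2\le4E=2\pi\log2+\frac{8528}{175}-\frac{7547\pi}{480}<3.692<1.922^2.
\]
Together with Lemma~\ref{lem:hex}, this completes the proof of Theorem~\ref{thm:A}.\qed

\end{document}
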